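# Gor'kov–Eliashberg Linear Response Theory: A Proof Uniform in the Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gor'kov–Eliashberg formula for the absorption of a disordered metallic particle is proved for the Wegner orbital model of the unitary class. The relative error tends to zero uniformly in the frequency, down to any inverse power of the system size. For particles of arbitrary shape with many orbitals per site, the result holds for every potential and extends above the Thouless energy. For wires and films it holds below the Thouless energy whenever the conductance is at least a small power of the size. Matrix elements are shown to decouple from levels for a fixed configuration of the surrounding levels, so the decoupling also holds at fixed particle number.

In 1965 Gor'kov and Eliashberg (GE) [1] predicted that level repulsion should be visible in the response of a small metallic particle. Let the particle have levels $\lambda_1<\dots<\lambda_N$, eigenstates $\psi_k$ and occupation numbers $f_k$. Let it be driven by a potential $A$, with $A=ex$ for a uniform field. The Kubo formula for the dissipative part of the polarizability is

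$$
\operatorname{Im}\alpha(\omega)=\pi\sum_{k\ne l}(f_k-f_l)\,|A_{kl}|^2\,\delta(\omega-\lambda_l+\lambda_k),\qquad A_{kl}=\langle\psi_k,A\psi_l\rangle .\tag{1}
$$

GE averaged it over disorder under three hypotheses:

**(i)** the matrix elements decouple from the levels;

**(ii)** their mean square is given by classical diffusion;

**(iii)** the levels have the Wigner–Dyson pair correlation, which in the unitary class is $R_2(x)=1-(\sin\pi x/\pi x)^2$.

Screening was added in Ref. [2], and the canonical ensemble was discussed in Ref. [3]. Efetov [4] obtained (iii) from the supersymmetric sigma model. Blanter and Mirlin [5] derived the whole GE formula in the same framework, for the grand canonical ensemble, long-range kernels and frequencies well below the Thouless energy. They later extended the calculation to other eigenfunction correlators and to screened particles [6]. These derivations rest on the sigma-model reduction and on an expansion whose remainder is not estimated.

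Mathematical results have come more recently, for random band matrices. Delocalization, quantum diffusion and weak convergence of the level correlations were proved in Refs. [7–9], and the two-level function of a wire was found in Ref. [10]. Erdős and Riabov [11] bounded the matrix elements optimally in one dimension. Ghosal and Remy [12] reached the localization threshold and found the joint law of levels and intensity profiles there. For Wigner matrices, which have no diffusion, the law of the matrix elements is known from the eigenvector moment flow [13]. To our knowledge, none of these results determines the average of Eq. (1) for a diffusive system. Below the level spacing that average comes from rare pairs of close levels, about which a weak limit says little.

Below we prove all three hypotheses with *relative* errors. The outcome is Theorem 1 for the matrix elements and Theorem 2 for the absorption. The main tool is an integration by parts which rotates nearby eigenstates while keeping their levels exactly fixed. Its error does not involve derivatives of the test function, so it applies to rare events.

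We use Wegner's model [14] with $n\ge2$ sites and $M$ orbitals per site, $N=nM$. The Hamiltonian $H$ is complex Hermitian, with centered Gaussian entries that are independent up to symmetry. For orbitals $x,y$ on sites $a,b$,

$$\mathbb E|H_{xy}|^2=S_{xy}=s_{ab}/M .$$

The matrix $s$ is symmetric, stochastic and irreducible, with $s_{aa}\ge\kappa$ for a fixed $\kappa>0$. Its eigenvalues are $s_0=1$ and $s_q<1$. Its real eigenvectors $\phi_q$ are normalized by $n^{-1}\sum_a\phi_q(a)^2=1$. The spectrum of $H$ is almost surely simple, since the discriminant is a nonzero polynomial in the entries.

Functions of the site are regarded as diagonal matrices, and $\langle X\rangle=N^{-1}\operatorname{Tr}X$. With $1_a$ the projector on site $a$, put

$$
u_a=n1_a-1,\qquad \frac1g=\max_a\frac1N\sum_{q\ne0}\frac{\phi_q(a)^2}{1-s_q},\qquad E_c=\frac gN .\tag{2}
$$

Note that $g\le4M$ and $1-s_q\ge E_c$. We fix $0<\varepsilon\le1/4$ and treat two cases as $N\to\infty$.

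**(a) Particles of arbitrary shape.** Here $n=N^{o(1)}$ and $\min_{q\ne0}(1-s_q)\ge N^{-o(1)}$, so $g=N^{1-o(1)}$. This includes connected lattice domains in any dimension with reflecting walls.

**(b) Wires and films.** The sites form the torus $\mathbb Z_L^d$, $d=1,2$, and $M$ is a $d$-th power. We take $s_{ab}=1/(2d+1)$ for $|a-b|_1\le1$, and assume $g\ge N^{2\varepsilon}$. Here $g\asymp M/L$ or $M/\log L$, and $E_c$ is the Thouless energy up to a logarithm.

A pair $(E_1,E_2)$ is *admissible* if $|E_i|\le2-\kappa$ and, in case (b), $|E_1-E_2|\le N^{-\varepsilon}E_c$. The density of states is $\nu(E)=\sqrt{4-E^2}/2\pi$, its Stieltjes transform is $m(z)$, and the level spacing is $\Delta=1/N\nu$. A quantity is *negligible*, or $O(N^{-\infty})$, if it decays faster than every power of $N$. We write $X\prec Y$ if, for each $\tau>0$, $|X|\le N^\tau Y$ outside an event of negligible probability.

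The diffusion propagator of the model is

$$
\Pi_{ab}(E_1,E_2)=\frac1N\sum_{q\ne0}\frac{(1-s_q^2)\,\phi_q(a)\phi_q(b)}{(1-s_q)^2\,[(1+s_q)^2-s_qE_1E_2]+s_q^2(E_1-E_2)^2}.\tag{3}
$$

Define also

$$\Theta_{ab}(\xi)=\frac1N\sum_{q\ne0}\frac{\xi\,\phi_q(a)\phi_q(b)}{1-\xi s_q}.$$

For $|\xi|\le1$ we have $|\Theta|\le C/g$ and $|\partial_\xi\Theta|\le C/gE_c$. Writing $m_i=m(E_i+i0)=e^{i\vartheta_i}$, one checks directly that

$$
\tfrac12\operatorname{Re}\,[\Theta(m_1\bar m_2)-\Theta(m_1m_2)]=\operatorname{Im}m_1\operatorname{Im}m_2\;\Pi(E_1,E_2).\tag{4}
$$

Let $\operatorname{Av}$ denote the average over $(u,u')=(u_c,u_d)$ with probability weights $s_{cd}/n$, and let $\circ$ be the entrywise product. The covariance of $H$ then takes the two forms

$$
\mathcal S[Z]:=\mathbb E\,HZH=\langle Z\rangle+\operatorname{Av}\langle Zu\rangle u',\qquad NS\circ Z=Z+\mathcal EZ,\quad \mathcal EZ:=\operatorname{Av}uZu' .\tag{5}
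$$

We need the following known estimates for $G=(H-z)^{-1}$. Let $|\operatorname{Re}z|\le2-\kappa$, $N^{-1+\tau}\le\eta=\operatorname{Im}z\le1$, and $B(\eta)=1/g+1/N\eta$. Then

$$
|G_{xy}-m\delta_{xy}|\prec B^{1/2},\qquad \|1_a\operatorname{Im}G\,1_a\|\prec MB .\tag{6}
$$

In case (b), for $(G',\xi)=(G,m^2)$ or $(G^*,|m|^2)$, also

$$
M^{-2}\operatorname{Tr}G1_aG'1_b=M^{-1}[\xi(1-\xi s)^{-1}]_{ab}+O_\prec(B^2).\tag{7}
$$

In case (a), the first bound in (6) is the local law of Ref. [15], whose stability parameter $\|(1-m^2S)^{-1}\|_{\infty\to\infty}$ is here $N^{o(1)}$. The second follows from $\|G\|\le1/\eta$.

In case (b), the first bound and (7) are Theorems 2.3 and 2.4 of Ref. [7] and their counterparts in Ref. [8]. Those papers also bound the trace of a product of $p$ factors $G1_a/M$ or $G^*1_a/M$ by $O_\prec(B^{p-1})$, for every fixed $p$ (Lemmas 2.8 and 2.18 of [7]; Sec. 2 of [8]). Taking $p$ large gives the second bound in (6).

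Our first task is to remove the zero mode from the two-resolvent function at small $\eta$. With $G_i=G(z_i)$, set

$$
x_{ab}=N^{-2}\operatorname{Tr}G_1u_aG_2u_b,\qquad \Psi=\max_aN^{-2}\operatorname{Tr}|G_1|u_a|G_2|u_a .
$$

By Cauchy–Schwarz, $|x_{ab}|\le\Psi$.

**Lemma 1.** *Let $(\operatorname{Re}z_1,\operatorname{Re}z_2)$ be admissible and $|\operatorname{Im}z_1|=|\operatorname{Im}z_2|=\eta\in[\kappa/N,N^{-1+\varepsilon}]$. Then $\Psi\prec1/g$ and $\langle G_iu_a\rangle\prec g^{-1/2}$. If $\eta\ge N^{-1+\tau}$, then for some $c=c(\tau,\varepsilon)>0$,*

$$
x_{ab}=\Theta_{ab}(m_1m_2)+O_\prec(N^{-c}/g),\tag{8}
$$

*where $m_i$ is the boundary value of $m$ at $\operatorname{Re}z_i$ from the half-plane containing $z_i$.*

*Proof.* We use the method of characteristics, as in Refs. [7,11,16]. Fix $0<\delta\le\varepsilon/3$ and put $\eta_0=N^{-\delta}E_c$, $\eta_1=N^{-3\delta}E_c$. In this proof we allow, in case (b), real parts that differ by $\eta_1/\kappa$. Each assertion is made for every $\kappa>0$, so $\kappa$ may be decreased finitely many times.

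The inequality $|G(E+i\eta)|\le C+C\int_\eta^1\operatorname{Im}G(E+iy)\,dy/y$ and (6) give

$$
\operatorname{Tr}|G|1_a\prec M,\qquad\|1_a|G|1_a\|\prec MB,\qquad \Psi(z_1,z_2)\prec B(|\operatorname{Im}z_2|).\tag{9}
$$

For the last bound, write $u_a$ as the average over $b$ of $n(1_a-1_b)$ and apply the first two.

*Initial scale.* We claim that (8) holds with $c=\delta$ when $|\operatorname{Im}z_i|\asymp\eta_0$ and, in case (b), $z_2$ is within $O(\eta_1)$ of $z_1$ or $\bar z_1$.

In case (b), moving $z_2$ to that point changes $x$ by $O_\prec(B(\eta_0)\eta_1/\eta_0)=O_\prec(N^{-\delta}/g)$. Then apply (7) and subtract the averages over $a$ and $b$.

In case (a), integrate by parts in $\mathbb E\,HG_1u_aG_2$ and use (6). With $\xi=m(z_1)m(z_2)$ and $q\neq0$, this gives

$$(1-\xi s_q)\,\mathbb E\langle G_1u_aG_2\phi_q\rangle=\xi\phi_q(a)+O(N^{-1/2+o(1)}\eta_0^{-3}).$$

By Gaussian concentration, the fluctuation of this trace is $\prec N^{-1}\eta_0^{-3}$. Both errors suffice, since $\eta_0=N^{-\delta-o(1)}$ and $\delta\le1/12$. In either case, passing to the boundary values of $m$ changes $\Theta$ by $O(\eta_0/gE_c)=O(N^{-\delta}/g)$.

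*Induction.* Suppose (8) holds with $c=\delta$ for $\eta\in[\eta',\eta_0]$. We extend it to $\eta\ge N^{-\delta}\eta'$, provided $N\eta\ge N^{8\delta}$.

First, on the extended range and for comparable imaginary parts,

$$
\Psi\prec N^{3\delta}/g .\tag{10}
$$

Indeed, the part of $|G(z)|$ coming from levels farther than $\eta_1$ from $\operatorname{Re}z$ is at most $C|G(\operatorname{Re}z+i\eta_1)|$, and (9) applies to it. The rest is at most $CN^\delta$ times a sum of matrices $\operatorname{Im}G(E'+i\eta'')$, with $\eta''=\max(\eta,\eta')$, $|E'-\operatorname{Re}z|\le\eta_1$ and total weight $O(\log N)$. The induction hypothesis applies to these.

Let $H_t$ be the matrix Brownian motion with variances $tS$, and let $z_t=z+(1-t)m(z)$ for $1-\eta_0\le t\le1$. Then $\eta_t=|\operatorname{Im}z_t|\asymp\eta+1-t$, and $B(\eta_t)\asymp1/N\eta_t$. Since $H_t$ has the law of $\sqrt tH$, the bounds above hold at each $t$. They may be integrated over $t$, because all quantities are polynomially bounded.

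Put $V=\mathcal S[G]-m(z)$, so that $\|V\|\prec(N\eta_t)^{-1/2}$. Itô's formula gives $dG=-G\,dH\,G+GVG\,dt$. Up to martingales,

$$
\begin{aligned}
d\langle Gu_a\rangle&=\langle GVGu_a\rangle\,dt,\\
dx_{ab}&=N^{-2}\operatorname{Tr}(G_1V_1G_1u_aG_2u_b+G_1u_aG_2V_2G_2u_b)\,dt\\
&\quad+N^{-1}\langle G_2G_1u_a\rangle\langle G_1G_2u_b\rangle\,dt+\frac Nn\sum_{c,d}x_{ac}s_{cd}x_{db}\,dt .
\end{aligned}\tag{11}
$$

The martingales are controlled by (9), which gives for any $Z$

$$
\sum_{x,y}S_{xy}|(GZG)_{xy}|^2\le\frac{\max_b\|1_b|G|1_b\|}{M}\,\big\|GZ|G|^{1/2}\big\|_{\rm HS}^2\prec\frac{\big\||G|^{1/2}Z|G|^{1/2}\big\|_{\rm HS}^2}{N\eta_t^2}.
$$

Their quadratic variations thus grow at rates $\prec\Psi/N\eta_t^2$ and $\prec\Psi^2/N\eta_t^2$, respectively.

The drift in the first line of (11) is at most $\|V\|\,\|G\|_{\rm HS}\Psi^{1/2}\prec\Psi^{1/2}/\eta_t$. The initial value is $\prec N^{\delta/2}g^{-1/2}$ by (6). Hence $|\langle Gu_a\rangle|^2\prec N^{3\delta}/g$ throughout the extended range. The resolvent identity, or Cauchy's estimate when $z_1$ and $z_2$ are close, now gives

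$$|\langle G_1G_2u_a\rangle|^2\prec N^{3\delta}/g\eta_t^2 .$$

The terms containing $V$ in $dx_{ab}$ are at most $2\max_i\|V_i\|\Psi/\eta_t$ up to a constant. Therefore all terms but the last, including the martingale, integrate to $O_\prec(N^{3\delta}(N\eta)^{-1/2}/g)$, which is $O_\prec(N^{-\delta}/g)$. The last term is at most $N\max|x_{cd}|^2$. Initially $|x|\le C/g$, and $N\eta_0=N^{-\delta}g$. By continuity in $t$, $x$ stays $O(1/g)$ and changes in total by $O_\prec(N^{-\delta}/g)$. This completes the induction step.

After finitely many steps we reach $\eta=N^{-1+8\delta}$. Lowering $\eta$ further to $\kappa/N$ multiplies $|G|$ by at most $CN^{8\delta}$. It changes $\langle Gu_a\rangle$ by $O_\prec(N^{C\delta}g^{-1/2})$, because $|\langle G^2u_a\rangle|\le\Psi^{1/2}\|G\|_{\rm HS}$. Since $\delta$ is arbitrarily small, the lemma follows. ∎

We now pass to individual levels. Fix an admissible pair and a small $\sigma=\sigma(\varepsilon)>0$. From here on

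$$K=N^\sigma,\qquad \eta=K/N,\qquad y=K^{1/2}/N .$$

Let $I_j$ be the set of energies at distance less than $j\eta$ from $\{E_1,E_2\}$. We write $k\in I_j$ for $\lambda_k\in I_j$, and $P_k=\psi_k\psi_k^*$.

Let $\zeta$ be smooth, with $\zeta'>0$ on $I_2$ and $\zeta'=0$ elsewhere. The variables $\zeta(\lambda_1),\dots,\zeta(\lambda_N)$ generate the $\sigma$-algebra $\mathcal F$ of the labels and positions of all levels in $I_2$. A *test function* $F$ is a smooth function of these variables. We require it to vanish unless the levels singled out below lie in a compact subset of $I_1$ and stay a positive distance from their neighbors.

For a matrix-valued function $X(H)$, put $\operatorname{div}X=\sum_{x,y}\partial X_{xy}/\partial H_{xy}$, extended complex-linearly. For the Gaussian unitary ensemble, $\operatorname{div}X-N\operatorname{Tr}HX$ has mean zero. The next lemma shows that this nearly persists in our model. The sign $\lesssim$ means inequality up to a factor $K^C$, with $C$ absolute.

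**Lemma 2.** *There are a function $0\le\theta(H)\le1$ and an event $\mathcal G$ with negligible complement, on which $\theta=1$, with the following property. Let $X=FP_k$, or $X=FP_ku_aP_lu_bP_m$. Then*

$$
\mathbb E\,\theta\,(\operatorname{div}X-N\operatorname{Tr}HX)=\mathbb E\,F\epsilon ,\tag{12}
$$

*where $\epsilon$ does not depend on $F$ and $|\epsilon|\le N^C$. On $\mathcal G$ we have $|\epsilon|\lesssim Ng^{-1/2}$ in the first case and $|\epsilon|\lesssim Ng^{-3/2}$ in the second.*

*Proof.* All matrix elements are taken in the eigenbasis. Put $h_j=[\eta+\operatorname{dist}(\lambda_j,\{E_1,E_2\})]^{-1}$. By (9) and Lemma 1 there is an event $\mathcal G$ on which, for each $u=u_a$,

$$
\sum_jh_j(1+|u_{jj}|)\lesssim N,\qquad\sum_{i,j}h_ih_j|u_{ij}|^2\lesssim N^2/g .\tag{13}
$$

In particular $I_3$ contains $\lesssim1$ levels. For $i,k\in I_3$ we have $|u_{ik}|\lesssim g^{-1/2}$ and $\sum_jh_j|u_{jk}|^2\lesssim N/g$. The numbers

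$$r_j=n^{-1}\sum_a\sum_{k\in I_3}|(u_a)_{jk}|$$

satisfy $\sum_jh_jr_j^2\lesssim N/g$, and $r_j\lesssim g^{-1/2}$ for $j\in I_3$.

As in Malliavin calculus, we invert the covariance on the relevant directions. Let $\chi$ be the square of a smooth cutoff on scale $\eta$, equal to 1 on $I_2$ and supported in $I_3$. Define operators on matrices by

$$\mathcal CZ=\chi(H)Z\chi(H),\qquad \mathcal E_0=\mathcal C^{1/2}\mathcal E\,\mathcal C^{1/2}.$$

Let $\theta$ be a smooth function of $\operatorname{tr}\mathcal E_0^2$, equal to 1 below $1/8$ and to 0 above $1/4$. Here $\operatorname{tr}$ is the trace of operators on matrices. On $\mathcal G$ we have $\operatorname{tr}\mathcal E_0^2\lesssim g^{-2}$, so $\theta=1$ near each point of $\mathcal G$. On the support of $\theta$ we have $\|\mathcal E_0\|\le1/2$, and we set

$$
\mathcal M=\mathcal C^{1/2}(1+\mathcal E_0)^{-1}\mathcal C^{1/2},\qquad T=(1+\mathcal{CE})^{-1}=1-\mathcal{ME},\qquad U=(1-\mathcal C)\mathcal ET .
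$$

Then $(1+\mathcal E)T=1+U$. The essential point is that every matrix in the range of $U$ has a vanishing $I_2\times I_2$ block.

Gaussian integration by parts for the Lipschitz field $\theta TX$ reads, by (5),

$$
N\,\mathbb E\,\theta\operatorname{Tr}(HTX)=\mathbb E\operatorname{div}[\theta(1+U)X].
$$

Apart from the left side of (12), this identity contains three kinds of terms:

1. $\theta N\operatorname{Tr}(H\mathcal{ME}X)$;
2. $\theta\operatorname{tr}(U\,DX)$, where $DX$ is the derivative of $X$;
3. the terms in which the derivative acts on $\theta(1+U)$.

In the second, $X$ is differentiated only along directions $Z$ with no $I_2\times I_2$ block. For these,

$$
\partial_ZF=0,\qquad\partial_ZP_k=\sum_{j\notin I_2}\frac{P_jZP_k+P_kZP_j}{\lambda_k-\lambda_j},\qquad\frac1{|\lambda_k-\lambda_j|}\le3h_j .\tag{14}
$$

So no derivative of $F$ and no small denominator occurs. All three terms are $F$ times a polynomially bounded quantity. It remains to estimate them on $\mathcal G$.

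The entries of $\mathcal E$ are $\mathcal E_{ij,i'j'}=\operatorname{Av}u_{ii'}u'_{j'j}$. Also $\mathcal ET=\mathcal E-\mathcal{EME}$, where $\mathcal M$ has bounded entries with all indices in $I_3$. Hence an entry of $\mathcal ET$ or $U$ with three indices in $I_3$ and the fourth equal to $j$ is $\lesssim g^{-1/2}r_j$. Moreover, for $i,k\in I_3$,

$$
\sum_jh_j\big(|U_{ji,jk}|+|U_{ij,kj}|\big)\lesssim Ng^{-1/2}.\tag{15}
$$

The first term is thus $\lesssim N\|X\|/g$.

For $X=FP_k$, the second term is $\lesssim|F|Ng^{-1/2}$ by (14) and (15). For the other field, (14) produces six sums. In two of them $P_j$ stands at an end of the product, and (15) bounds them by $|F|Ng^{-3/2}$. In the other four, $j$ occurs once in $U$ and once in $u_a$ or $u_b$. Cauchy–Schwarz bounds these by $|F|Ng^{-2}$.

For the third term, use $\partial U=-(1+U)(\partial\mathcal C)\mathcal ET$. The term equals $-\operatorname{tr}[(1+U)\mathcal D]$, where

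$$\mathcal DZ=(\partial_Z\chi)\,Y\chi+\chi Y\,(\partial_Z\chi),\qquad Y=\mathcal ETX .$$

Here $(\partial_Z\chi)_{ij}=\chi[\lambda_i,\lambda_j]Z_{ij}$, with $\chi[\cdot,\cdot]$ the divided difference. It vanishes unless one index is in $I_3$, and it is $O(h_i)$ when $j\in I_3$. For $k\in I_3$ we have $|Y_{jk}|+|Y_{kj}|\lesssim\|X\|g^{-1/2}r_j$.

The first half of $\mathcal D$ contributes

$$
\sum_{i,j}\sum_{k\in I_3}\chi[\lambda_i,\lambda_j]\,Y_{jk}\,\chi(\lambda_k)\,(\delta_{jk}+U_{ij,ik}).
$$

The part with $j\in I_3$ is $\lesssim N\|X\|/g$ by (13) and (15). The part with $i\in I_3$, $j\notin I_3$ is $\lesssim\|X\|g^{-1}\sum_jh_jr_j^2\lesssim N\|X\|/g^2$. The second half of $\mathcal D$ is symmetric to the first. Finally, $\|X\|=|F|$ for the first field and $\|X\|\lesssim|F|/g$ for the second. ∎

Hypotheses (i) and (ii) now follow, in a conditional form.

**Theorem 1.** *There is $c>0$ such that, uniformly in admissible $(E_1,E_2)$, in $a,b$ and in $k\ne l$,*

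$$
\mathbb E\big[(u_a)_{kl}(u_b)_{lk}\,\big|\,\mathcal F\big]=\Pi_{ab}(E_1,E_2)+O_\prec(N^{-c}/g)\tag{16}
$$

*on the event $|\lambda_k-E_1|<\eta$, $|\lambda_l-E_2|<\eta$.*

*Proof.* Denote the left side by $c_{kl}$. Take distinct $k,l,m$, with $\lambda_m$ also within $\eta$ of $E_1$, and let

$$X=(\lambda_k-\lambda_m)F\,P_ku_aP_lu_bP_m .$$

This field has no diagonal part. Hence $\operatorname{Tr}HX=0$, and derivatives of the scalar prefactor do not contribute to $\operatorname{div}X$. First-order perturbation theory for the projectors leaves only two terms:

$$
\operatorname{div}X=F\,\big[(u_a)_{ml}(u_b)_{lm}-(u_a)_{kl}(u_b)_{lk}\big].
$$

Since $|\lambda_k-\lambda_m|\le2\eta$, Lemma 2 gives

$$|\mathbb E\,F(c_{ml}-c_{kl})|\le K^Cg^{-3/2}\,\mathbb E|F|+O(N^{-\infty})\|F\|_\infty .$$

Test functions approximate in $L^1$ any bounded $\mathcal F$-measurable function on the event considered. Therefore $c_{ml}-c_{kl}\prec K^Cg^{-3/2}$. The second index is treated by exchanging $a$ and $b$. By (6) each window contains many levels, so any two allowed pairs are joined by at most three such moves. Thus all $c_{kl}$ agree up to $O_\prec(K^Cg^{-3/2})$.

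To find the common value, put $z_i=E_i+iy$ and $\ell_i(k)=N^{-1}\operatorname{Im}(\lambda_k-z_i)^{-1}$. By (4) and (8),

$$
\sum_{k,l}\ell_1(k)\ell_2(l)\,(u_a)_{kl}(u_b)_{lk}=\operatorname{Im}m_1\operatorname{Im}m_2\,\Pi_{ab}+O_\prec(N^{-c}/g).
$$

The terms with $|\lambda_k-E_1|\ge\eta$ or $|\lambda_l-E_2|\ge\eta$ total $O_\prec(\Psi y/\eta)$. Among the rest, those with $k=l$ total $O_\prec(K^{-1/2}/g)$, because Lemma 1 at scale $1/N$ gives $|(u_a)_{kk}|^2\prec1/g$.

The remaining weights are $\mathcal F$-measurable. By (6) they sum to $\operatorname{Im}m_1\operatorname{Im}m_2+O_\prec(K^{-1/4})$. Taking the conditional expectation proves (16) for small $\sigma$. ∎

Hypothesis (iii) is needed with the same relative precision. Put

$$\mathcal R(E_1,E_2)=\frac{R_2\big((E_2-E_1)/\Delta(E_1)\big)}{\Delta(E_1)\Delta(E_2)} .$$

**Lemma 3.** *Uniformly in Borel sets $\mathcal U$ of admissible pairs,*

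$$
\mathbb E\,\#\{(k,l):k\ne l,\ (\lambda_k,\lambda_l)\in\mathcal U\}=(1+o(1))\int_{\mathcal U}\mathcal R+O(N^{-\infty}).\tag{17}
$$

*Proof.* We may assume that $\mathcal U$ lies within $1/N$ of one admissible pair $(E_1,E_2)$ in each coordinate.

*Conditional law.* Let $J$ be the set of energies within $2/N$ of $E_1$ or $E_2$. Condition on the labels of the levels in each component of $J$, and on all other levels in $I_2$. The $p\prec1$ levels in $J$ then range over a convex chamber of diameter at most $8\sqrt p/N$. On it consider the probability measure

$$
\mathsf P\propto\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_iw(\lambda_i)\,d\lambda_i,\qquad w(\lambda)=\prod_{\lambda_j\in I_2\setminus J}\frac{(\lambda-\lambda_j)^2}{(\lambda-\lambda_j)^2+y^2}.
$$

Each factor is log-concave on the chamber.

For $X=FP_k$ with $\lambda_k\in J$,

$$\operatorname{div}X-N\operatorname{Tr}HX=\partial_kF+F\Big(\sum_{j\ne k}\frac2{\lambda_k-\lambda_j}-N\lambda_k\Big).$$

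By (6),

$$N\lambda_k=\sum_j\frac{2(\lambda_k-\lambda_j)}{(\lambda_k-\lambda_j)^2+y^2}+O_\prec(NK^{-1/4}).$$

After this substitution, the levels outside $I_2$ contribute $O_\prec(N/K)$. The regularized terms with $\lambda_j\in J$ contribute $O(p/y)$. So the coefficient of $F$ is the logarithmic derivative of the density of $\mathsf P$, up to $O_\prec(NK^{-1/4})$.

Lemma 2 therefore says that the conditional law, weighted by $\theta$, has a density $\varrho$ with respect to $\mathsf P$ of locally bounded variation, and that

$$|\nabla\varrho|\,\mathsf P\le\sqrt p\,NK^{-1/5}\varrho\,\mathsf P+\mathsf e .$$

Here $\mathsf e$ is a measure whose mass has negligible expectation.

A log-concave measure on a convex set of diameter $\ell$ satisfies $\int|\varphi-\operatorname{med}\varphi|\,d\mathsf P\le\ell\int|\nabla\varphi|\,d\mathsf P$, where $\operatorname{med}$ is the median [17]. Apply this to $(\varrho-t)_+$ for $t\ge\operatorname{med}\varrho$, and put $\beta=K^{-1/6}$. Outside a negligible event,

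$$
\Phi(t):=\int(\varrho-t)_+\,d\mathsf P\le\beta\int_{\varrho>t}\varrho\,d\mathsf P+\|\mathsf e\| .
$$

For $t_j=(1+\sqrt\beta)^j\operatorname{med}\varrho$, this implies $\Phi(t_{j+1})\le2\sqrt\beta\,\Phi(t_j)+\|\mathsf e\|$. The same argument applies to $(t-\varrho)_+$ below the median. After $\lceil\log N\rceil$ steps, $\varrho$ is constant up to a factor $1+O(N^{-c})$ and a remainder of negligible expected mass. Thus (17) reduces to the same statement for $\mathbb E\rho^{\mathsf P}$, where $\rho^{\mathsf P}$ is the two-point function of $\mathsf P$.

*Weak limit.* For $\mathfrak m=\langle G(z)\rangle$, integration by parts gives

$$
\mathbb E\,(1+z\mathfrak m+\mathfrak m^2)F=N^{-2}\,\mathbb E\,\partial_{G+\mathcal EG}F-\mathbb E\,F\operatorname{Av}\langle Gu\rangle\langle Gu'\rangle .\tag{18}
$$

Let $F$ be a polynomial in normalized resolvent traces, with all spectral parameters within $O(1/N)$ of $E_1$ and imaginary parts of order $1/N$. By Lemma 1, the last term and the term with $\mathcal EG$ are $O(N^{o(1)}/g)$.

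Following Ref. [18], take $z=E_1+i/N$, $Q=1+z\mathfrak m+\mathfrak m^2$ and $F=Q^{k-1}\bar Q^k$. Since $N^{-2}\langle|G|^3\rangle\le\operatorname{Im}\mathfrak m$, we get $\mathbb E|Q|^{2k}\le C_k\mathbb E(1+|Q|)^{2k-1}$. So all moments of $\mathfrak m_i=\langle G(E_i+i/N)\rangle$ are bounded uniformly in $N$.

Next set

$$\mathfrak s(\xi)=\frac{\langle G(E_1+\xi/\pi\nu N)\rangle+E_1/2}{\pi\nu},\qquad \nu=\nu(E_1).$$

This is a real constant plus the Stieltjes transform of the rescaled levels. Equation (18) gives, for each $k\ge1$ and locally uniformly in nonreal $\xi_j$,

$$
\mathbb E\Big[(\mathfrak s(\xi_1)^2+1)\prod_{j=2}^k\mathfrak s(\xi_j)+\sum_{j=2}^k\partial_{\xi_j}\frac{\mathfrak s(\xi_1)-\mathfrak s(\xi_j)}{\xi_1-\xi_j}\prod_{i\ne1,j}\mathfrak s(\xi_i)\Big]\to0 .
$$

By Theorem 1.9 of Bourgade and Huang [19], these relations and finiteness of the moments imply convergence of the rescaled levels to the sine process. Our moment bounds then give weak convergence of the correlation functions.

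Suppose now that $N|E_1-E_2|\to\infty$. Multiply $F$ by $\sum_j\varphi(N(\lambda_j-E_2))$, with $\varphi\ge0$ smooth and compactly supported. The new terms in (18) are $O(1/N|E_1-E_2|)+O(N^{o(1)}/g)$. The same criterion thus applies to the law reweighted by this sum. Hence the two-point function factorizes in the weak limit.

*Equicontinuity.* Measure energies in units of $1/N$. Let $\Gamma=2+p+\sup|w'/w|$, with the supremum over points within $3/2$ of $E_1$ or $E_2$. Always $\Gamma\le N^C$. Outside a negligible event, the computation above shows that $w'/w=\sum_{\lambda_j\notin J}2/(\lambda-\lambda_j)+O(1)$. Comparing this sum term by term with $\mathfrak m_i$ gives

$$\Gamma\le C(1+|\mathfrak m_1|+|\mathfrak m_2|).$$

So $\Gamma$ has bounded moments.

On a square of side $1/\Gamma$, the weight $w$ varies by a bounded factor. There

$$\rho^{\mathsf P}(\lambda,\lambda')=w(\lambda)w(\lambda')(\lambda-\lambda')^2\,q(\lambda,\lambda'),$$

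where $q\ge0$ is a polynomial of degree at most $2p$ in each variable. The integral of $\rho^{\mathsf P}$ over the square is at most $p^2$.

Markov's inequality bounds the derivative of a polynomial of degree $k$, on an interval of length $\ell$, by $2k^2/\ell$ times its maximum. It also bounds the maximum by $Ck^2/\ell$ times the integral of the modulus. Applying this in each variable, up to third derivatives, bounds $\rho^{\mathsf P}$, $\rho^{\mathsf P}/(\lambda-\lambda')^2$ and their gradients by $C\Gamma^C$. Near the diagonal, the division by $(\lambda-\lambda')^2$ is done with Taylor's formula. The expectations of both functions are therefore equicontinuous.

Now take any sequence of admissible pairs. Pass to a subsequence along which $E_1$ and $E_2$ converge and the rescaled distance converges or diverges. If it converges, the weak limit of $\mathbb E\rho^{\mathsf P}/(\lambda-\lambda')^2$ is a uniform limit. It is strictly positive because $R_2(x)/x^2>0$. If it diverges, $\mathbb E\rho^{\mathsf P}$ converges uniformly to the product of the densities. In both cases the relative error tends to zero. ∎

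We can now average Eq. (1). Normalize the real potential by $\langle A\rangle=0$ and $\langle|A|\rangle=1$, and put

$$
v_A(E_1,E_2)=n^{-2}\sum_{a,b}A(a)A(b)\,\Pi_{ab}(E_1,E_2).
$$

We require $v_A\ge N^{-o(1)}/g$ on admissible pairs. In case (a) this holds for *every* such $A$, since the denominators in (3) are at most 16. In case (b) it holds for any fixed nonconstant continuous profile as $L\to\infty$, because a single Fourier mode contributes at least $cL^2/N$.

**Theorem 2.** *Let $f_k=f(\lambda_k)$, where $f$ is the Fermi function with chemical potential $|\mu|\le2-4\kappa$ and temperature between $0$ and $N^{-\varepsilon}$. Put $\omega_*=1-|\mu|/2$ in case (a) and $\omega_*=N^{-\varepsilon}E_c$ in case (b). Uniformly in Borel sets $\mathcal O\subset(0,\omega_*]$,*

$$
\begin{aligned}
\mathbb E\int_{\mathcal O}\operatorname{Im}\alpha(\omega)\,d\omega=(1+o(1))\,\pi\int_{\mathcal O}d\omega\int dE\;&[f(E)-f(E+\omega)]\\
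&\times v_A(E,E+\omega)\,\mathcal R(E,E+\omega)+O(N^{-\infty}),
\end{aligned}\tag{19}
$$

*where the inner integral runs over admissible pairs.*

*Proof.* Other pairs have negligible thermal weight. Cut the admissible pairs into $O(N^2)$ boxes of side at most $1/N$. In each box the factor multiplying $|A_{kl}|^2$ is nonnegative and $\mathcal F$-measurable. By (4), $v_A$ varies over a box by $O(g^{-2})$. Theorem 1 therefore replaces $|A_{kl}|^2$ by $(1+O(N^{-c}))\,v_A(\lambda_k,\lambda_l)$, with a negligible remainder. Apply Lemma 3 to the level sets of the resulting weight and sum over boxes. ∎

Since the remainder is negligible, Eq. (19) may be read pointwise, with a frequency resolution equal to any fixed inverse power of $N$. For $\omega=o(1)$ and $\Delta=\Delta(\mu)$ it becomes

$$
\mathbb E\operatorname{Im}\alpha(\omega)=(1+o(1))\,\frac{\pi\omega}{\Delta^2}\,v_A(\mu,\mu+\omega)\,R_2(\omega/\Delta).\tag{20}
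$$

For a smooth potential on a large lattice, only modes with $1-s_q\ll1$ matter. Their decay rates are $\gamma_q=2\pi\nu(1-s_q)$, which is $Dq^2$ with $D$ the diffusion coefficient. Equation (3) then gives

$$
\mathbb E\operatorname{Im}\alpha(\omega)\simeq\frac\omega\Delta\Big[1-\Big(\frac\Delta{\pi\omega}\Big)^2\sin^2\frac{\pi\omega}\Delta\Big]\sum_{q\ne0}\langle A\phi_q\rangle^2\frac{\gamma_q}{\gamma_q^2+\omega^2}.\tag{21}
$$

Below the Thouless energy this is the GE formula in the general form of Ref. [5]. For a cube of side $L$ in a uniform field, the sum there equals $e^2L^4/120D$. For $\omega\ll\Delta$, Eq. (20) gives the cubic law with its exact coefficient, $\pi^3\omega^3v_A/3\Delta^4$, down to every inverse power of $N$.

How far do the hypotheses reach? Reference [5] pointed out that the quasiclassical argument misses short-range contributions. In case (a), Theorem 1 and Lemma 3 show that (i) and (iii) survive even for a potential on a single site. Only (ii) must be amended, by using the full expression (3), which includes the retarded–retarded term of Eq. (4). The restriction to frequencies below the Thouless energy also disappears in this case.

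The condition on $g$ for wires is sharp up to the factor $N^{2\varepsilon}$. At $g\asymp1$ the levels follow a different law, which crosses over to Poisson statistics [12].

The grand canonical ensemble is not needed for the decoupling either. In the ground state with $N_e$ electrons, $f_k=1$ for $k\le N_e$ and $f_k=0$ otherwise, and Theorem 1 permits weights that depend on the labels. Let $N_e/N$ converge to the filling of a Fermi energy $\mu$ as in Theorem 2. By (6), $\lambda_{N_e}=\mu+o(1)$ outside a negligible event. The proof above then gives

$$
\mathbb E\int_{\mathcal O}\operatorname{Im}\alpha\,d\omega=(1+O(N^{-c}))\,\pi\,\mathbb E\sum_{k\le N_e<l}v_A(\lambda_k,\lambda_l)\,\mathbf 1(\lambda_l-\lambda_k\in\mathcal O)+O(N^{-\infty}).\tag{22}
$$

The eigenfunctions have dropped out. We do not evaluate the remaining statistic of labelled levels.

Several limitations should be stated. The potential $A$ is deterministic. It may be a classically screened potential [2], but self-consistent screening is not treated. We have not considered the orthogonal and symplectic classes, or $\operatorname{Re}\alpha$ on the real axis. The number of orbitals must grow, and in three dimensions we require $n=N^{o(1)}$. Finally, Lemma 3 provides no rate of convergence, although Theorem 1 does.

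In summary, the three GE hypotheses are theorems for the unitary Wegner model in the regimes (a) and (b). They hold with a relative error that vanishes uniformly in the frequency, including frequencies far below the level spacing.

---

[1] L. P. Gor'kov and G. M. Eliashberg, Sov. Phys. JETP **21**, 940 (1965).

[2] S. Strässler, M. J. Rice, and P. Wyder, Phys. Rev. B **6**, 2575 (1972).

[3] B. I. Shklovskii, JETP Lett. **36**, 352 (1982); U. Sivan and Y. Imry, Phys. Rev. B **35**, 6074 (1987).

[4] K. B. Efetov, Adv. Phys. **32**, 53 (1983).

[5] Ya. M. Blanter and A. D. Mirlin, Phys. Rev. B **53**, 12601 (1996), cond-mat/9509097.

[6] Ya. M. Blanter and A. D. Mirlin, Phys. Rev. E **55**, 6514 (1997); Phys. Rev. B **57**, 4566 (1998).

[7] H.-T. Yau and J. Yin, arXiv:2501.01718.

[8] S. Dubova, K. Yang, H.-T. Yau, and J. Yin, arXiv:2503.07606.

[9] S. Dubova, F. Yang, H.-T. Yau, and J. Yin, arXiv:2507.20274.

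[10] M. Shcherbina and T. Shcherbina, Commun. Math. Phys. **385**, 667 (2021).

[11] L. Erdős and V. Riabov, arXiv:2506.06441.

[12] P. Ghosal and G. Remy, arXiv:2611.15085.

[13] P. Bourgade and H.-T. Yau, Commun. Math. Phys. **350**, 231 (2017); G. Cipolloni, L. Erdős, and D. Schröder, Ann. Probab. **50**, 984 (2022); L. Benigni and G. Cipolloni, arXiv:2212.10694.

[14] F. Wegner, Phys. Rev. B **19**, 783 (1979).

[15] L. Erdős, A. Knowles, H.-T. Yau, and J. Yin, Electron. J. Probab. **18**, no. 59 (2013), arXiv:1212.0164.

[16] P. von Soosten and S. Warzel, Electron. Commun. Probab. **24**, no. 75 (2019).

[17] L. Lovász and M. Simonovits, Random Struct. Algorithms **4**, 359 (1993).

[18] P. Bourgade, K. Mody, and M. Pain, Commun. Math. Phys. **390**, 1017 (2022).

[19] P. Bourgade and J. Huang, arXiv:2607.07617.
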